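\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\thL}{\theta_\ell}
\newcommand{\thH}{\theta_h}
\newcommand{\thbar}{\bar\theta}
\newcommand{\sig}{\mathbf s}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{\bf Optimal Tariffs for AI-Assisted Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells unobserved AI assistance to senders who signal their
ability and can also work unaided. When assistance requires the same effort
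from everyone, this paper solves the pricing problem over all nonlinear
tariffs, for any bounded ability distribution and any verification capacity.
A usage price with a spending cap is optimal. Unless it pays to serve even the
ablest sender, every profit-maximizing outcome without verification is
completely uninformative. With verification, the lowest abilities are revealed
and all others pool. When assisted effort depends on ability, a comparison
with two-package menus certifies that pooling is optimal among all tariffs.
If that dependence is slight and the monopoly price attracts all senders of at
most average ability, information nearly vanishes under every equilibrium
selection.
\end{abstract}

\section{Introduction}

A committee learns from a candidate's research statement because a good
statement is harder for a weak candidate to write. Once artificial
intelligence (AI) can write it, much of that difficulty becomes a price. The
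firm that sets the price has no stake in the committee's decision. It does
have a stake in the committee's beliefs, since candidates pay only for
statements that improve their standing. One might therefore expect the firm to
keep statements informative.

This paper asks how much information survives when the firm prices optimally.
\citet{Vaccari2026} poses the question in a model with two abilities and
two-part tariffs, and finds that separation, pooling, and partial pooling can
each be optimal. I allow any bounded ability distribution and any nonlinear
tariff. Senders can produce an \emph{artifact} by hand, with AI, or in any
combination, and they can add a limited amount of \emph{hard evidence}. The
receiver sees the artifact but not how it was made. Each sender's outside
option thus depends on the entire schedule of equilibrium assessments, and a
tariff can destroy single crossing.

The main result concerns assistance that requires the same editing effort from
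everyone. An optimal tariff charges a constant usage price up to a spending
cap. Without hard evidence, maximal profit is
\[
(\text{mean ability}-\text{lowest ability})\times
\max_{\text{price}}\,\{\text{margin}\times\text{share of senders who buy}\}.
\]
Unless serving every sender attains this maximum, \emph{every}
profit-maximizing outcome has all senders submit the same artifact. The weaker
ones buy it, the abler ones write it themselves, and the receiver learns
nothing. This is always so when the provider is active and some senders work
more cheaply than the machine. It can also be so when the machine is cheaper
than everyone.

The reason is that Bayes' rule fixes the average assessment. Information moves
assessment toward able senders, who do not need assistance, and away from the
provider's customers. I turn this observation into an inequality that charges
the provider for the variance of assessments. It holds for every tariff and
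every equilibrium, including mixed and nonmonotone ones.

Hard evidence restores information from the bottom up. Under the corresponding
condition, every optimal outcome reveals abilities below a cutoff and pools
those above it. The cutoff rises with verification capacity. As long as the
provider earns a profit, however, the receiver never distinguishes among the
senders who outperform the machine.

Two further theorems allow editing effort to depend on ability, as
\citet{Vaccari2026} assumes. Without hard evidence, pooling is exactly optimal
if it passes a comparison with menus of two packages. This test involves only
the distribution of costs, and for continuous distributions on an interval no
weaker condition on costs suffices. The last theorem shows that the main
result is stable under small editing differences. When the monopoly price
attracts everyone of at most average ability, it also gives a tariff that is
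nearly optimal in all of its equilibria.

\paragraph{Related literature.}

The environment, the role of hard evidence, and the idea that cheap marginal
assistance can protect a pool from the D1 refinement come from
\citet{Vaccari2026}. With two types and equal editing effort, the profit
formula below reduces to the larger of his separating and shared-signal values
with slack coverage. The upper bound over all tariffs and the resulting
necessity of concealment are new. \citet{CetemenOzdenoren2026} study an AI
industry in a signaling model with skill formation. \citet{GaldinSilbert2025}
and \citet{CuiDiasYe2025} find that written applications have become less
informative since generative AI arrived.

The conclusion recalls \citet{Lizzeri1999}, whose monopoly certifier reveals
nothing, and \citet{CamboniEtAl2025}, whose monopoly school can do the same.
Those intermediaries control what the receiver observes, and a sender who
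declines their service is seen to decline it. \citet{Rayo2013} and
\citet{Lu2025} study nonlinear pricing by the only seller of an observed
signal. Here purchases are hidden and anyone can make the signal without the
seller. The senders who do so are the reason it strictly prefers concealment.

The signaling arguments draw on \citet{Spence1973}, \citet{Riley1979}, and the
refinements of \citet{ChoKreps1987} and \citet{BanksSobel1987}. That D1
confines pooling to the upper bound of a signal is due to
\citet{ChoSobel1990}, and \citet{Ramey1996} treats several signals.
\citet{ChenIshidaSuen2022} study pooling when single crossing fails for
exogenous reasons. The profit bound adapts the demand-profile method of
\citet{Wilson1993} to increments of assessment. The information structure that
emerges is the upper censorship of the persuasion literature
\citep{KolotilinEtAl2022}.

Section~\ref{sec:model} presents the model and Section~\ref{sec:signaling}
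studies signaling at a given tariff. Section~\ref{sec:market} contains the
three theorems. Section~\ref{sec:welfare} draws consequences for verification
and welfare. The appendix contains all proofs.

\section{The model}\label{sec:model}

\paragraph{Senders and signals.}

A unit mass of senders have privately known abilities $\theta$ with
distribution function $G$. The support $\Theta$ is compact, with least element
$\thL$ and greatest element $\thH>\thL$. It may contain atoms and gaps. Write
$\thbar$ for mean ability and $\Delta=\thH-\thL$. For $v\ge\thL$, let $\fl v$
be the greatest element of $\Theta$ not exceeding $v$.

A provider first posts a public tariff. Each sender then chooses a signal
$\sig=(q,\tau)$, consisting of artifact quality $q\ge0$ and hard evidence
$\tau\in[0,Q]$, together with an AI input $z\in[0,q]$. The number $Q\ge0$ is
verification capacity. A receiver sees only $\sig$.

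\paragraph{Technology and tariffs.}

Type $\theta$ pays $\kappa(\theta)$ for each of the $q-z$ units made by hand,
$\epsilon(\theta)$ to edit each assisted unit, and $\rho(\theta)$ for each unit
of hard evidence. The provider pays $c>0$ per unit of input. Write
$\kappa_\ell=\kappa(\thL)$ and $\kappa_h=\kappa(\thH)$.

\begin{assumption}\label{ass}
The functions $\kappa$ and $\rho$ are positive, continuous, and strictly
decreasing. Editing effort is $\epsilon(\theta)=\epsilon_0+\gamma\kappa(\theta)
\in(0,\kappa_h)$, where $\gamma\in[0,1)$ and $c+\epsilon_0>0$. There is
$\chi\in(0,1)$ such that, for all $\theta'<\theta$,
\[
\max\left\{\frac{\kappa(\theta')}{\kappa(\theta)},
\frac{\epsilon(\theta')}{\epsilon(\theta)}\right\}-1
\le\chi\left(\frac{\rho(\theta')}{\rho(\theta)}-1\right).
\]
\end{assumption}

The parameter $\gamma$ is the share of cost differences that survives
assistance. The last condition says that ability matters most for hard
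evidence, and it plays no role when $Q=0$. With two types, the affine form is
no restriction and the last condition is that of \citet{Vaccari2026}, whose
technologies have $\gamma>0$. The inequality $c+\epsilon_0>0$ is an addition.
It says that AI saves proportionally more resources for weaker senders. Define
\[
b(\theta)=\kappa(\theta)-\epsilon(\theta)
\quad\text{and}\quad k=\frac{c+\epsilon_0}{1-\gamma}.
\]
An assisted unit saves effort $b(\theta)$ and saves resources
$b(\theta)-c=(1-\gamma)(\kappa(\theta)-k)$. Thus $k$ is the manual cost at
which AI breaks even.

A \emph{tariff} is a nondecreasing, left-continuous function
$T:[0,\infty)\to[0,\infty]$ with $T(0)=0$. This class includes two-part
tariffs, finite menus of them, allowances, and usage limits. The technology
itself has unlimited coverage, so the upper bounds below also hold under any
coverage limit.

\paragraph{Payoffs.}

The least private cost of quality $q$ is
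\[
C_\theta(q)=\min_{0\le z\le q}
\{\kappa(\theta)(q-z)+\epsilon(\theta)z+T(z)\}.
\]
A sender assessed at $a$ receives $a-C_\theta(q)-\rho(\theta)\tau$. The
receiver loses $\lambda(a-\theta)^2/2$, with $\lambda>0$, and therefore chooses
the posterior mean. The provider earns $\Pi=\E[T(z)-cz]$.

\paragraph{Equilibrium.}

Given a tariff, a perfect Bayesian equilibrium (PBE) consists of a joint
distribution of $(\theta,\sig,z)$ with marginal $G$ and a measurable belief at
every signal. Almost every sender optimizes, and beliefs are a version of the
conditional distribution of $\theta$ given $\sig$. Let $a(\sig)$ be the mean
belief, $A$ the realized assessment, and $U(\theta)\ge\thL$ the supremum of
type $\theta$'s payoff. Statements about senders' choices hold almost surely.
Define
\begin{gather*}
\Gamma_\theta(\sig)=U(\theta)+C_\theta(q)+\rho(\theta)\tau,\\
W(\sig)=\min_{\theta\in\Theta}\Gamma_\theta(\sig),\qquad
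I(\sig)=\{\theta\in\Theta:\Gamma_\theta(\sig)=W(\sig)\}.
\end{gather*}
Type $\theta$ gains from $\sig$ if it is assessed above $\Gamma_\theta(\sig)$.
Hence $a\le W$, and a sender who chooses $\sig$ has $\theta\in I(\sig)$ and
$A=W(\sig)$.

D1 requires the belief to be supported on $I(\sig)$ whenever $W(\sig)<\thH$.
An \emph{equilibrium} is a PBE satisfying D1. Every equilibrium has
\begin{equation}\label{eq:D1}
\min I(\sig)\le W(\sig)\quad\text{for all }\sig.
\end{equation}
Conversely, an outcome that satisfies Bayes' rule, on-path incentives, and
\eqref{eq:D1} is an equilibrium outcome: attribute each unused signal to
$\min I(\sig)$.

A tariff and an equilibrium are \emph{optimal} if they maximize profit among
all such pairs. This is the usual convention in mechanism design. It differs
from the sender-favorable selection in \citet{Vaccari2026}.
Theorem~\ref{thm:robust}(ii) needs neither convention.

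\section{Signaling under an arbitrary tariff}\label{sec:signaling}

\subsection{What hard evidence guarantees}

If hard evidence were the only signal and had no cap, least-cost separation
would assign type $\theta$ the amount $t(\theta)$, where
\[
t(v)=\int_{\thL}^{v}\frac{dv'}{\rho(\fl{v'})}\qquad(v\ge\thL).
\]
Let $a_Q=t^{-1}(Q)$. For each type $\theta_0$, define $B(\theta_0)$ by
\begin{equation}\label{eq:B}
\int_{\thL}^{B(\theta_0)}\frac{dv}{\rho(\min\{\fl v,\theta_0\})}=Q.
\end{equation}
Then $B(\theta_0)\ge a_Q$, with equality for $\theta_0\ge\fl{a_Q}$. For
$\theta_0\le a_Q$,
\[
B(\theta_0)=\theta_0+\rho(\theta_0)[Q-t(\theta_0)].
\]
This is the assessment that compensates $\theta_0$ for leaving its separating
signal and exhausting capacity.

A \emph{cutoff} is a pair $(\theta_0,u)$ with $\theta_0\in\Theta$ and
$G(\theta_0-)\le u\le G(\theta_0)$. It divides the lowest $u$ of the population
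from the rest, splitting an atom if necessary. It is \emph{feasible} if
$t(\theta_0)\le Q$. For $u<1$, let $\mu(u)$ be the mean ability of the highest
$1-u$.

\begin{lemma}\label{lem:hard}
In every equilibrium after every tariff, senders with $\tau<Q$ choose $q=0$
and have $A=\theta$. Let $u$ be their mass. If $u<1$, let $\theta_1$ be the
essential infimum of the other senders' types. Then $(\theta_1,u)$ is a cutoff,
the senders with $\tau=Q$ are the highest $1-u$, and $W(0,Q)\ge B(\theta_1)$.
\end{lemma}

No tariff can induce a sender to buy assistance before exhausting capacity.
Those who exhaust it keep at least $B(\theta_1)$ of their assessment after
paying for the artifact. If $Q\ge t(\thH)$, nothing is left to pay with and
profit is zero. From now on I assume $Q<t(\thH)$, so that every feasible cutoff
has $u<1$.

\subsection{Prices that support a pool}

An outcome is \emph{censored} at a cutoff $(\theta_0,u)$ if the lowest $u$
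choose $q=0$ and are revealed, while the rest choose one common signal.

\begin{lemma}\label{lem:pool}
Fix a feasible cutoff $(\theta_0,u)$, a price $p\in[0,b(\theta_0)]$, and numbers
$y>0$ and $m\ge\gamma\Delta/\epsilon(\thH)$ such that
\begin{equation}\label{eq:part}
[p+\epsilon(\theta_0)]y+\kappa(\theta_0)m=\mu(u)-B(\theta_0).
\end{equation}
Let $T(z)=pz$ for $z\le y$ and $T(z)=py+b(\theta_0)m$ for $z>y$. This tariff has
an equilibrium censored at $(\theta_0,u)$, with common signal $(y+m,Q)$.
Members of the pool buy $y$ units if $b(\theta)\ge p$ and none otherwise. If
$Q=0$ and $u=0$, the equality in \eqref{eq:part} can be weakened to $\le$.
\end{lemma}

When $\gamma=0$, one can take $m=0$, and the tariff is $p\min\{z,y\}$. Both of
its parts help to sustain the pool. The usage price ensures that a plainer
artifact saves the weakest member at least as much as it saves anyone else.
The cap ensures that a better artifact costs that member no more than it costs
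anyone else. Neither deviation is then evidence of high ability.

\section{The market for assistance}\label{sec:market}

\subsection{The optimal tariff}

Define
\begin{equation}\label{eq:Phi}
\sigma(\theta)=\left(1-\frac{k}{\kappa(\theta)}\right)_+,\qquad
\Phi(u)=\max_{\theta\in\Theta}\sigma(\theta)[G(\theta)-u]\quad(0\le u\le1).
\end{equation}
When $\gamma=0$ and the usage price makes $\theta$ indifferent, the provider
keeps the share $\sigma(\theta)$ of a customer's artifact cost. Thus $\Phi(u)$
is an ordinary monopoly value for the market that remains after the lowest $u$
leave. It is convex and nonincreasing, with $\Phi(1)=0$. In particular,
\[
\eta(u)=\Phi(u)-2\Phi\left(\frac{1+u}{2}\right)\ge0.
\]
The two profit levels that matter are
\begin{align}
\Pi^*(Q)&=\max_{(\theta_0,u)\text{ feasible}}\Phi(u)\,[\mu(u)-B(\theta_0)],
\label{eq:value}\\
R(Q)&=\sigma(\thH)\,\E(\theta-a_Q)_+.\label{eq:R}
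\end{align}
The second corresponds to a price low enough for the ablest sender to buy. The
cutoff $(\fl{a_Q},G(a_Q))$ shows that $\Pi^*(Q)\ge R(Q)$.

\begin{proposition}\label{prop:bound}
Take any $\gamma\in[0,1)$, any tariff, and any equilibrium. Let $(\theta_1,u)$
be as in Lemma~\ref{lem:hard}, with $u<1$. Then
\begin{equation}\label{eq:bound}
\Pi\le\Phi(u)\,[\mu(u)-B(\theta_1)]
-\frac{\eta(u)}{\Delta}\Var(A\mid\tau=Q),
\end{equation}
and the first term on the right is at most $\Pi^*(Q)$.
\end{proposition}

The proof treats each increment of assessment as a separate good with a
marginal type. Abler senders earn the increment by their own effort. Weaker
senders either buy it or stop below it, so everyone who stops is a lost
customer. With the mean fixed, dispersing assessments replaces increments that
many senders reach by increments that few reach. Senders who buy nothing are
overrepresented among those few.

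\begin{theorem}\label{thm:main}
Suppose $\gamma=0$ and $\Pi^*(Q)>0$.
\begin{enumerate}
\item Maximal profit over all tariffs and equilibria is $\Pi^*(Q)$. If
$(\theta_0,u)$ attains \eqref{eq:value} and $\theta^*$ attains $\Phi(u)$, an
optimal tariff is
\[
T(z)=b(\theta^*)\min\{z,x\},\qquad
x=\frac{\mu(u)-B(\theta_0)}{\kappa(\theta^*)}.
\]
In particular, $\Pi^*(0)=(\thbar-\thL)\max_\theta\sigma(\theta)G(\theta)$.
\item If $\Pi^*(Q)>R(Q)$, every optimal outcome is censored at a cutoff
attaining \eqref{eq:value}, and its pool contains more than one type. When
$Q=0$, all senders choose the same signal.
\item If $\Pi^*(Q)=R(Q)$, the linear price $b(\thH)$ with a fully revealing
equilibrium is also optimal.
\end{enumerate}
\end{theorem}

Part (ii) applies whenever $\kappa_h\le k$, since $R$ is then zero. At $Q=0$ it
applies exactly when $\thH$ does not maximize $\sigma G$. For example, let
$\theta$ be uniform on $[1,2]$ and $\kappa(\theta)=1/\theta$. For $1/3<k<1$, the
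marginal customer is $(1+k)/(2k)$, profit is $(1-k)^2/(8k)$, and the receiver
learns nothing. For $k<1/2$ in this range, AI is cheaper than every sender.

With two types, high-type share $\pi$, and $\rho(\thL)=1$, the formula becomes
\[
\Pi^*(Q)=\max_{\pi\le n\le1}\left(\frac{\pi\Delta}{n}-Q\right)
\max\{\sigma(\thL)(n-\pi),\ \sigma(\thH)n\}.
\]
The two branches give the unconstrained shared value and the separating value
of \citet{Vaccari2026}, evaluated at equal editing effort.

\subsection{Unequal editing effort}

When $\gamma>0$, abler customers earn rents from editing more cheaply.
Separating them can reduce these rents, which works against concealment. Let
$Q=0$ and $k<\kappa_\ell$, and define
\[
g=\frac{\gamma}{1-\gamma},\qquad
\phi=\max_{\theta\in\Theta}
\frac{[\kappa(\theta)-k]\,G(\theta)}{\kappa(\theta)+g\kappa_\ell}.
\]
Say that the \emph{two-package test} holds if, for all cutoffs $(\theta_1,u_1)$
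and $(\theta_2,u_2)$ with $u_1\le u_2$,
\begin{equation}\label{eq:test}
\gamma(\kappa_1-k)u_1+(\kappa_2-k)(u_2-u_1)
\le\phi\,[\gamma(\kappa_1+g\kappa_\ell)+\kappa_2(1-u_1)],
\end{equation}
where $\kappa_i=\kappa(\theta_i)$. Up to a common factor, the left side is the
profit from selling a small package to the lowest $u_1$ and a package
$1/\gamma$ times as large to the next $u_2-u_1$. The bracket on the right is the
mean assessment gain needed to induce those purchases.

\begin{theorem}\label{thm:edit}
Suppose $Q=0$, $\gamma\in(0,1)$, and $k<\kappa_\ell$. Let $\theta^*$ attain
$\phi$.
\begin{enumerate}
\item The greatest profit in a PBE with complete pooling is
$\phi(\thbar-\thL)$. It is attained under D1 if $\theta^*\le\thbar$ and
$g\kappa_\ell(\thH-\thbar)\le\kappa_h(\thbar-\thL)$.
\item If the two-package test holds, no PBE after any tariff earns more.
Conversely, suppose it fails and $G$ is atomless with interval support. Then
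abilities can be relabeled, keeping their order and each sender's costs, so
that an informative PBE earns more than every PBE with complete pooling.
\item Suppose $\phi>\sigma(\thH)$ and
$\kappa_\ell-\kappa(\theta)\le\Lambda G(\theta-)$ for some $\Lambda$ and all
$\theta$. If
\begin{equation}\label{eq:small}
g(\kappa_\ell-k+\phi\Lambda)<\phi\,\kappa_h\Pr(\sigma(\theta)\le\phi),
\end{equation}
then every PBE without complete pooling earns strictly less than
$\phi(\thbar-\thL)$.
\end{enumerate}
\end{theorem}

The constant $\Lambda$ exists for every finite distribution, and whenever manual
cost has a density bounded away from zero near $\kappa_\ell$. For fixed $k$ with
$\Pi^*(0)>R(0)$, the other conditions in (iii) then hold for all small
$\gamma$. Complete concealment is therefore exactly optimal for a range of
positive editing differences, and remains so under D1 if $\theta^*\le\thbar$.
With the costs and prior of the usage-subsidy example in \citet{Vaccari2026},
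the left side of \eqref{eq:small} is below $0.01$, the right side exceeds
$0.24$, and the conditions in (i) hold.

The next result covers every capacity and addresses equilibrium selection.
Start from a technology with $\gamma=0$ and raise $\gamma$, holding $\epsilon_0$
and $k$ fixed by adjusting $c$. This leaves $\Pi^*$ and $R$ unchanged.

\begin{theorem}\label{thm:robust}
Suppose $\Pi^*(Q)>R(Q)$. There is a constant $K$ such that the following hold
for all sufficiently small $\gamma>0$.
\begin{enumerate}
\item No equilibrium earns more than $\Pi^*(Q)$, and a censored equilibrium
earns at least $\Pi^*(Q)-K\gamma$. Every equilibrium with positive profit $\Pi$
satisfies $\Var(A\mid\tau=Q)\le K[\Pi^*(Q)-\Pi]$.
\item Suppose also that $Q=0$ and that some maximizer $\theta^*$ of $\sigma G$
satisfies $\theta^*\ge\fl{\thbar}$. There is a tariff that has an equilibrium
and earns at least $\Pi^*(0)-K\gamma$ in every equilibrium.
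\end{enumerate}
\end{theorem}

Under (ii), take any rule that selects an equilibrium after each tariff that
has one. A provider that optimizes to within $\gamma$ earns
$\Pi^*(0)-O(\gamma)$. By (i), assessments then have variance $O(\gamma)$. The
loss of information thus holds whether selection favors the provider, the
senders, or the receiver. With two types, the condition on $\theta^*$ is
automatic.

\subsection{Competition among providers}

\citet{Vaccari2026} shows that identical providers can compete usage prices
down to cost, and that his two types then separate. With a spending cap,
pricing at cost is also consistent with no information at all.

\begin{proposition}\label{prop:comp}
Let $\gamma=0$, $Q=0$, and $k<\kappa_\ell$. Suppose two or more identical
providers each post $T(z)=c\min\{z,(\thbar-\thL)/k\}$. There is an equilibrium
with complete pooling and zero profits. No provider can earn a positive profit
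by changing its tariff, whichever signals senders choose afterward.
\end{proposition}

The free units beyond the cap are never used, so they cost providers nothing.
Their availability is enough to make a better artifact unconvincing.

\section{Verification and welfare}\label{sec:welfare}

\paragraph{What verification can reveal.}

Greater capacity makes the pool costlier to join, especially for its weakest
members. The provider responds by letting more of them go.

\begin{corollary}\label{cor:ver}
Suppose $\gamma=0$ and $\kappa_h\le k<\kappa_\ell$. At capacities with
$\Pi^*(Q)>0$, every optimal outcome pools all senders with
$\kappa(\theta)\le k$, and optimal outcomes at higher capacities are weakly
more informative in the Blackwell order. If $G$ is atomless with interval
support and $\kappa(\theta_k)=k$, then $\Pi^*(Q)>0$ if and only if
\[
Q<t(\theta_k)+\frac{\E[\theta\mid\theta\ge\theta_k]-\theta_k}{\rho(\theta_k)},
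\]
where the second term is zero if $\theta_k=\thH$.
\end{corollary}

Limited verification therefore helps a receiver who wants to screen out weak
candidates. A receiver who wants to rank the strongest ones must supply enough
capacity to eliminate the provider's profit.

\paragraph{Who gains from assistance.}

\begin{corollary}\label{cor:wel}
Let $\gamma=0$, $Q=0$, and $k<\kappa_\ell$, and consider the optimal complete
pool with marginal customer $\theta^*$. If $\theta^*\ge\fl{\thbar}$, every type
is weakly worse off than under least-cost separation without AI. The sum of
sender, provider, and receiver payoffs then rises by at most
$\Pi^*(0)-\lambda\Var(\theta)/2$.
\end{corollary}

Customers are held to the payoff of the lowest type, and abler senders share
their reputation with those customers. Under this condition, only the provider
gains from the technology.

\section{Conclusion}

A provider whose technology removes ability differences from assisted work
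profits from lending the reputation of able senders to weaker ones. Unless it
serves the ablest as well, it conceals everything that hard evidence does not
reveal, and a usage price with a cap is all it needs.

The solution is complete for equal editing effort. For unequal effort, the
exact results concern the case without hard evidence, and the optimal tariff is
not determined when the two-package test fails. Selection may matter when the
marginal customer has below-average ability. All results use constant unit
costs. Whether concealment remains optimal when manual effort has increasing
marginal cost is open.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs of the signaling results}

\subsection{Costs under an arbitrary tariff}

The minimum defining $C_\theta(q)$ is attained because $T$ is lower
semicontinuous.

\begin{lemma}\label{lem:cost}
For $q'<q$ and $\theta'<\theta$, let $d=C_\theta(q)-C_\theta(q')$ and
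$d'=C_{\theta'}(q)-C_{\theta'}(q')$. Then
\begin{gather}
\epsilon(\theta)(q-q')\le d\le\kappa(\theta)(q-q'),\label{eq:slope}\\
d'-d\le\chi\left(\frac{\rho(\theta')}{\rho(\theta)}-1\right)d.\label{eq:CA}
\end{gather}
\end{lemma}

\begin{proof}
Adding manual units gives the upper bound in \eqref{eq:slope}. Let $z$ be
optimal for $\theta$ at $q$. Producing $q'$ with input $\min\{z,q'\}$ does not
raise the bill and removes $q-q'$ units, each costing at least
$\epsilon(\theta)$. This gives the lower bound.

Let $\xi$ be the larger of $\kappa(\theta')/\kappa(\theta)$ and
$\epsilon(\theta')/\epsilon(\theta)$. By Assumption~\ref{ass}, it suffices to
show $d'\le\xi d$. If $z\le q'$, then $d=\kappa(\theta)(q-q')$ and the claim
follows from \eqref{eq:slope} for $\theta'$. Otherwise, let $z'\le q'<z$ be
optimal for $\theta'$ at $q'$, and put $n=(q-z)-(q'-z')$. Each type can use the
other's input, so
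\begin{align*}
d'&\le\kappa(\theta')n+\epsilon(\theta')(z-z')+T(z)-T(z'),\\
d&\ge\kappa(\theta)n+\epsilon(\theta)(z-z')+T(z)-T(z').
\end{align*}
If $n\ge0$, the claim follows because $T(z)\ge T(z')$. If $n<0$, then
$n+\gamma(z-z')\le\gamma(q-q')$. Subtraction and \eqref{eq:slope} give
$d'-d\le[\epsilon(\theta')-\epsilon(\theta)](q-q')\le(\xi-1)d$.
\end{proof}

Thus $C_\theta(q)$ is strictly increasing in $q$, nonincreasing in $\theta$, and
jointly continuous. Put $\bar q=\Delta/\epsilon(\thH)$. No sender chooses
$q>\bar q$, and $W(\sig)\ge\thH$ whenever $q\ge\bar q$. The payoff $U$ is
continuous and nondecreasing, and $W$ is continuous and strictly increasing in
both arguments.

\subsection{Hard evidence}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
The case $Q=0$ is immediate, so let $Q>0$. I first show that
\begin{equation}\label{eq:guar}
\tau<Q\ \text{ and }\ \Gamma_{\theta'}(\sig)\ge\Gamma_\theta(\sig)
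\text{ for all }\theta'<\theta
\quad\Longrightarrow\quad\Gamma_\theta(\sig)\ge\theta.
\end{equation}
Let $\sig'$ have the same quality and slightly more hard evidence. The
inequalities become strict at $\sig'$, so
$\theta\le\min I(\sig')\le W(\sig')\le\Gamma_\theta(\sig')$ by \eqref{eq:D1}.
Let $\sig'$ approach $\sig$.

\textit{Revelation.} By \eqref{eq:guar}, $A\ge\theta$ on the observable event
$\{\tau<Q\}$. Bayes' rule then forces $A=\theta$ on that event.

\textit{No artifact.} Suppose such a sender has $q>0$. Take $q'<q$ close enough
that $\tau'=\tau+\chi d/\rho(\theta)<Q$, where $d=C_\theta(q)-C_\theta(q')>0$.
By \eqref{eq:CA}, moving to $(q',\tau')$ does not reduce
$\Gamma_{\theta'}-\Gamma_\theta$ for any $\theta'<\theta$. But
$\Gamma_\theta(q',\tau')=\theta-(1-\chi)d<\theta$, contrary to \eqref{eq:guar}.

\textit{Order.} Let $\theta>\theta_1$. Some $\theta'<\theta$ optimally chooses a
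signal with hard evidence $Q$. Type $\theta$ can produce the same artifact at
no greater cost, so $\Gamma_\theta(0,Q)\ge\Gamma_{\theta'}(0,Q)$. The
inequality is strict at $(0,\tau)$ for $\tau<Q$. Hence
$I(0,\tau)\subseteq[\thL,\theta_1]$ for all $\tau<Q$. Senders with $\tau<Q$
therefore have types at most $\theta_1$, and the others have types at least
$\theta_1$.

\textit{The guarantee.} The function $\omega(\tau)=W(0,\tau)$ is concave,
Lipschitz, and strictly increasing, with $\omega(0)\ge\thL$. At almost every
$\tau<Q$, its derivative is $\rho(\min I(0,\tau))$. By \eqref{eq:D1} and the
preceding step, this is at least $\rho(\min\{\fl{\omega(\tau)},\theta_1\})$.
Changing variables gives
\[
\int_{\omega(0)}^{\omega(Q)}\frac{dv}{\rho(\min\{\fl v,\theta_1\})}\ge Q,
\]
so $\omega(Q)\ge B(\theta_1)$ by \eqref{eq:B}.
\end{proof}

\subsection{Supporting the pool}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
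Let $x=y+m$ and $F=py+b(\theta_0)m$. Call a purchase of more than $y$ units the
\emph{flat plan}. Assign $(0,t(\theta))$ to the lowest $u$ and $(x,Q)$ to the
rest.

\textit{Production.} For $\theta\ge\theta_0$ and $y<q\le x$, the flat plan costs
at least $b(\theta_0)m-b(\theta)(q-y)\ge0$ more than buying $y$ units. Hence
\begin{equation}\label{eq:metered}
C_\theta(q)=\min\{\kappa(\theta),p+\epsilon(\theta)\}\min\{q,y\}
+\kappa(\theta)(q-y)_+\qquad(\theta\ge\theta_0,\ q\le x).
\end{equation}
The stated purchases are optimal, and
$C_{\theta_0}(x)=F+\epsilon(\theta_0)x$ is the left side of \eqref{eq:part}.

\textit{On-path incentives.} The function $v\mapsto v-\rho(\theta)t(v)$ has
derivative $1-\rho(\theta)/\rho(\fl v)$ almost everywhere, so
\begin{equation}\label{eq:riley}
\theta-\rho(\theta)t(\theta)\ge v-\rho(\theta)t(v)\quad\text{for all }v\ge\thL.
\end{equation}
By \eqref{eq:part}, type $\theta_0$ is indifferent between the pool and being
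revealed at $(0,t(\theta_0))$. The gain from the pool relative to any signal
$(0,\tau)$ is nondecreasing in type. All on-path incentives follow, and
\[
U(\theta)=
\begin{cases}
\theta-\rho(\theta)t(\theta),&\theta\le\theta_0,\\
\mu(u)-C_\theta(x)-\rho(\theta)Q,&\theta\ge\theta_0.
\end{cases}
\]
It remains to check \eqref{eq:D1} at a signal $\sig$ with $q<\bar q$.

\textit{Types above the cutoff.} I claim that
$\Gamma_\theta(\sig)\ge\Gamma_{\theta_0}(\sig)$ for $\theta>\theta_0$. Since
$\tau\le Q$, it suffices to show
\[
C_\theta(q)-C_\theta(x)\ge C_{\theta_0}(q)-C_{\theta_0}(x).
\]
For $q\le x$, this holds because the slopes in \eqref{eq:metered} are
nonincreasing in type. For $q>x$, the right side is at most
$\epsilon(\theta_0)(q-x)$. If $\theta$ does not use the flat plan, the left side
is $\kappa(\theta)(q-x)$, which is larger. If it does, the left side is at
least
\[
F+\epsilon(\theta)q-[p+\epsilon(\theta)]y-\kappa(\theta)m
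=\epsilon(\theta_0)(q-x)+[\kappa(\theta_0)-\kappa(\theta)][m-\gamma(q-y)].
\]
The last term is nonnegative because $m\ge\gamma\bar q$. Thus
$\min I(\sig)\le\theta_0$.

\textit{Types below the cutoff.} Let $\theta=\min I(\sig)\le\theta_0$ and
suppose $W(\sig)<\theta$. Define $v\ge\thL$ by
$t(v)=\tau+C_\theta(q)/\rho(\theta)$. Then
$W(\sig)=U(\theta)+\rho(\theta)t(v)$, so $v<\theta$. Let
$\theta'=\fl v<\theta$. Inequality \eqref{eq:CA} with $q'=0$ gives
$C_{\theta'}(q)/\rho(\theta')\le C_\theta(q)/\rho(\theta)$. Using
\eqref{eq:riley},
\[
\Gamma_{\theta'}(\sig)\le U(\theta')+\rho(\theta')t(v)=v
\le U(\theta)+\rho(\theta)t(v)=W(\sig).
\]
This contradicts the minimality of $\theta$.

Finally, let $Q=0$ and $u=0$, with an inequality in \eqref{eq:part}. Every type
receives $\thbar-C_\theta(x)\ge\thL$. The argument for types above the cutoff
still gives $\min I(\sig)=\thL\le W(\sig)$ for $q<\bar q$.
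\end{proof}

\section{Proofs of the optimal tariff}

\subsection{Increments of assessment}\label{app:layers}

Fix a PBE. Define a sender's \emph{own effort} as $e=q-(1-\gamma)z$. It lies in
$[\gamma q,q]$, and artifact cost is $\kappa(\theta)e+\epsilon_0z+T(z)$. For
$r\ge0$, let
\[
w(r)=\min_{\theta\in\Theta}\{U(\theta)+\rho(\theta)Q+\kappa(\theta)r\}.
\]
This function is concave, with slopes in $[\kappa_h,\kappa_\ell]$ and
$w(0)=W(0,Q)$.

Suppose $\theta\in I(q,Q)$ produces $q$ at least cost with input $z$ and own
effort $e$. Every type can copy this method, so $\theta$ attains $w(e)$ and
\begin{equation}\label{eq:pay}
W(q,Q)=w(e)+\epsilon_0z+T(z).
\end{equation}
Because $\kappa$ is strictly decreasing, minimizers are ordered:
\begin{equation}\label{eq:order}
\theta\text{ attains }w(r),\quad\theta'\text{ attains }w(r'),\quad r<r'
\quad\Longrightarrow\quad\theta\le\theta'.
\end{equation}
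At almost every $r>0$, the function $w$ is differentiable. The minimizer
$\theta_r$ is then unique and $w'(r)=\kappa(\theta_r)$. Among senders with
$\tau=Q$, types above $\theta_r$ have $e>r$ and types below $\theta_r$ have
$e<r$.

Consider a sender with $\tau=Q$. Its assessment satisfies
$w(0)\le A\le w(q)$, where the second inequality holds because every type could
produce $q$ by hand. Let $\tilde q=w^{-1}(A)\le q$. By \eqref{eq:pay}, the
provider earns $w(\tilde q)-w(e)-k(q-e)$ from this sender. Since $k>0$ and
$q-e\ge(\tilde q-e)_+$,
\begin{equation}\label{eq:layer}
T(z)-cz\le\int_0^\infty\Big\{[w'(r)-k]\,\ind_{\{e\le r<\tilde q\}}
-w'(r)\,\ind_{\{\tilde q\le r<e\}}\Big\}\,dr.
\end{equation}

\subsection{The profit bound}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
\textit{Profit from one increment.} Senders with $\tau<Q$ buy nothing. The
integrand in \eqref{eq:layer} is at most
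$[w'(r)-k]_+(\ind_{\{\tilde q>r\}}-\ind_{\{e>r\}})$. Among senders with $\tau=Q$,
let $N(r)\le1-u$ be the mass with $\tilde q>r$ and $M(r)$ the mass with $e>r$.
These senders are the highest $1-u$, so $M(r)\ge\min\{1-u,1-G(\theta_r)\}$.
Therefore
\[
[w'(r)-k]_+[N(r)-M(r)]\le w'(r)\,\sigma(\theta_r)\,[G(\theta_r)-1+N(r)]_+
\le w'(r)\,\Phi(1-N(r)).
\]
Let $\nu(v)=\Pr(A>v\mid\tau=Q)$ and $B=B(\theta_1)$. Substitute $v=w(r)$ and use
$w(0)\ge B$ and $\Phi\ge0$ to obtain
\[
\Pi\le\int_B^\infty\Phi\big(1-(1-u)\nu(v)\big)\,dv.
\]

\textit{The cost of dispersion.} The function
$\nu\mapsto\nu\Phi(u)-\Phi(1-(1-u)\nu)$ is concave on $[0,1]$. It vanishes at
both ends and equals $\eta(u)/2$ at $\nu=1/2$. It is therefore at least
$\eta(u)\min\{\nu,1-\nu\}\ge\eta(u)\nu(1-\nu)$. Since $A\ge B$ when $\tau=Q$,
Bayes' rule gives $\int_B^\infty\nu\,dv=\mu(u)-B$. If $A_1$ and $A_2$ are
independent draws of $A$ given $\tau=Q$, then
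\[
\int_B^\infty\nu(1-\nu)\,dv=\frac{\E|A_1-A_2|}{2}
\ge\frac{\E(A_1-A_2)^2}{2\Delta}=\frac{\Var(A\mid\tau=Q)}{\Delta}.
\]
This proves \eqref{eq:bound}.

\textit{Comparison with $\Pi^*$.} The maximum in \eqref{eq:Phi} exists by upper
semicontinuity. The maximum in \eqref{eq:value} exists because the objective is
continuous on the compact set of feasible cutoffs. If $\theta_1\le a_Q$, then
$(\theta_1,u)$ is feasible. Otherwise $B=a_Q$ and $u\ge G(a_Q)$, and the first
term in \eqref{eq:bound} is
\begin{equation}\label{eq:tail}
\frac{\Phi(u)}{1-u}\int_u^1[G^{-1}(v)-a_Q]\,dv.
\end{equation}
The ratio is nonincreasing in $u$ by convexity. The integral is positive and
strictly decreasing on $[G(a_Q),1)$. Hence \eqref{eq:tail} is at most the value
of the feasible cutoff $(\fl{a_Q},G(a_Q))$. If it is positive, equality
requires $u=G(a_Q)$.
\end{proof}

Two facts connect the bound to $R(Q)$. Since $B(\theta_1)\ge a_Q$,
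\begin{equation}\label{eq:Rbound}
\sigma(\thH)(1-u)[\mu(u)-B(\theta_1)]\le R(Q).
\end{equation}
Also,
\begin{equation}\label{eq:eta}
\Phi(u)>\sigma(\thH)(1-u)\quad\Longrightarrow\quad\eta(u)>0.
\end{equation}
To see this, suppose $\eta(u)=0<\Phi(u)$ and let $\theta$ attain
$\Phi((1+u)/2)$. Then
$\Phi(u)=\sigma(\theta)[2G(\theta)-1-u]\le\sigma(\theta)[G(\theta)-u]\le\Phi(u)$.
This forces $G(\theta)=1$, so $\theta=\thH$ and $\Phi(u)=\sigma(\thH)(1-u)$.

\subsection{Attainment and concealment}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Part (i).} Proposition~\ref{prop:bound} gives the upper bound, since
profit is zero when $u=1$. At a maximizing cutoff, $G(\theta^*)>u$, so
$\theta^*\ge\theta_0$. Apply Lemma~\ref{lem:pool} with $p=b(\theta^*)$, $m=0$,
and $y=x$. The mass of customers is $G(\theta^*)-u$ and each yields
$[\kappa(\theta^*)-k]x$, for a total of $\Pi^*(Q)$. At $Q=0$, a feasible cutoff
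has $\theta_0=\thL$ and value $(\thbar-\thL)\Phi(u)/(1-u)$. This is greatest at
$u=0$.

\textit{Part (ii).} At an optimum, the first term in \eqref{eq:bound} equals
$\Pi^*(Q)$ and the second is zero. By the last step in the proof of
Proposition~\ref{prop:bound}, $u$ belongs to a maximizing feasible cutoff.
Since $\Pi^*(Q)>R(Q)$, inequality \eqref{eq:Rbound} gives
$\Phi(u)>\sigma(\thH)(1-u)$. The highest $1-u$ therefore include types other
than $\thH$, and $\eta(u)>0$ by \eqref{eq:eta}. Thus all senders with $\tau=Q$
receive the same assessment. Costs are strictly increasing in quality, so they
all choose the same artifact. Lemma~\ref{lem:hard} describes the other senders.
When $Q=0$, there are none.

\textit{Part (iii).} At the linear price $b(\thH)$, every type has
$C_\theta(q)=\kappa_hq$ and is willing to use only AI. Let $\theta_0=\fl{a_Q}$.
Assign $(0,t(\theta))$ to types $\theta\le\theta_0$ and
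$((\theta-a_Q)/\kappa_h,Q)$ to higher types. Each signal of the second kind
gives any type $\theta$ the payoff $a_Q-\rho(\theta)t(a_Q)$. On-path incentives
follow from \eqref{eq:riley} for $\theta\le\theta_0$. For higher types they
follow because $v-\rho(\theta)t(v)$ increases on $[\thL,a_Q]$. Since
$U(\theta)=a_Q-\rho(\theta)Q$ for $\theta\ge\theta_0$, these types have
$\Gamma_\theta\ge\Gamma_{\theta_0}$ at every signal. The argument for types
below the cutoff in Lemma~\ref{lem:pool} then gives \eqref{eq:D1}. Profit is
$R(Q)$.
\end{proof}

\section{Proofs for unequal editing effort}

When $Q=0$, I write $W(q)$ and $I(q)$ for $W(q,0)$ and $I(q,0)$.

\subsection{Exact optimality of pooling}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
Note that $0<\phi\le1-k/\kappa_\ell$. Use the notation of
Appendix~\ref{app:layers}, where now $w(0)\ge\thL$. Let $u(r)=\Pr(e\le r)$. For
almost every $r$, the pair $(\theta_r,u(r))$ is a cutoff.

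\textit{Part (i).} Under complete pooling, $\tilde q$ is a constant with
$w(\tilde q)=\thbar$, and $e\ge\gamma\tilde q$. Below $\gamma\tilde q$, we have
$u(r)=0$ and hence $w'(r)=\kappa_\ell$. By \eqref{eq:layer} and the definition of
$\phi$,
\[
\Pi\le\int_{\gamma\tilde q}^{\tilde q}[w'(r)-k]\,u(r)\,dr
\le\phi\int_{\gamma\tilde q}^{\tilde q}[w'(r)+g\kappa_\ell]\,dr
=\phi[\thbar-w(0)]\le\phi(\thbar-\thL).
\]
For attainment, let $p=b(\theta^*)$ and
$x=(\thbar-\thL)/[p+\epsilon(\thL)]$. The denominator equals
$(1-\gamma)[\kappa(\theta^*)+g\kappa_\ell]\le\kappa_\ell$. Charge $p$ per unit up
to $x$ and $\kappa_h-\epsilon(\theta^*)\in(0,p]$ per unit thereafter. Pooling at
$x$ gives every type at least $\thL$, so it is a PBE outcome. Types
$\theta\le\theta^*$ buy $x$ units, and profit is $\phi(\thbar-\thL)$.

To check D1, observe that $\thL\in I(q)$ for $q\le x$. The tariff is concave, so
each type optimally uses either no AI or only AI. For $x<q\le x/\gamma$, manual
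production adds at least $\kappa_h(q-x)$ to a type's equilibrium cost. So does
assisted production for $\theta\le\theta^*$, with equality at $\theta^*$. For
$\theta>\theta^*$, assisted production adds
\[
\kappa_h(q-x)+[\kappa(\theta^*)-\kappa(\theta)](x-\gamma q)\ge\kappa_h(q-x).
\]
Hence $\theta^*\in I(q)$ and $W(q)=\thbar+\kappa_h(q-x)\ge\theta^*$. For
$q\ge x/\gamma$, the second hypothesis gives
$W(q)\ge\thbar+\kappa_hx/g\ge\thH$. Thus \eqref{eq:D1} holds.

\textit{A sufficient inequality.} Let $j(\theta)=(1-\phi)\kappa(\theta)-k$ and
$v_0=\phi g\kappa_\ell$. For a cutoff $(\theta,u)$ and $0\le u'\le u$, define
\[
f(u';\theta,u)=j(\theta)(u-u')-\phi\kappa(\theta)(1-u).
\]
Then $f(0;\theta,u)=[\kappa(\theta)-k]u-\phi\kappa(\theta)\le v_0$, with equality
at $(\theta^*,G(\theta^*))$. Suppose a nonincreasing function $V$ on $[0,1]$ has
$V(1)=0$ and satisfies
\begin{equation}\label{eq:bell}
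f(u';\theta,u)+V(u)/\gamma\le V(u')
\end{equation}
for all such arguments. I show that every PBE then has
$\Pi\le\phi(\thbar-\thL)$.

Let $D(r)=\Pr(e\le r<\tilde q)$ and $D^-(r)=\Pr(\tilde q\le r<e)$, and put
$\hat u(r)=u(r)-D(r)$. Then $\Pr(\tilde q>r)=1-\hat u(r)-D^-(r)$. Because
$e\ge\gamma\tilde q$, a sender counted in $D(r)$ has $e>\gamma r$. Hence
$\hat u(r)\ge u(\gamma r)$. Bayes' rule gives
$\thbar-w(0)=\int w'(r)\Pr(\tilde q>r)\,dr$. Combining this with
\eqref{eq:layer},
\begin{align}
\Pi-\phi[\thbar-w(0)]
&\le\int_0^\infty\big\{f(\hat u(r);\theta_r,u(r))-(1-\phi)w'(r)D^-(r)\big\}\,dr
\notag\\
&\le\int_0^\infty\big\{V(u(\gamma r))-V(u(r))/\gamma\big\}\,dr=0.
\label{eq:tele}
\end{align}
The last equality is a change of variables. Both integrals in it are finite
because $u(r)=1$ for $r\ge\bar q$.

\textit{Part (ii), sufficiency.} Let $V(u')$ be the larger of zero and the
supremum of $f(u';\theta,u)$ over cutoffs with $u\ge u'$. Then $V(1)=0$. A
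positive value of $f$ requires $j(\theta)>0$, so $V$ is nonincreasing. The test
\eqref{eq:test} reads
$f(0;\theta_1,u_1)+f(u_1;\theta_2,u_2)/\gamma\le v_0$. It therefore implies
\[
f(0;\theta,u)+V(u)/\gamma\le v_0\quad\text{for every cutoff }(\theta,u).
\]
In particular, $V(G(\theta^*))=0$. If $V(u)=0$, then \eqref{eq:bell} holds by
the definition of $V$. If $V(u)>0$, then $u<G(\theta^*)$, so
$\theta\le\theta^*$ and
\[
f(u';\theta,u)+V(u)/\gamma\le v_0-j(\theta)u'\le v_0-j(\theta^*)u'
=f(u';\theta^*,G(\theta^*))\le V(u').
\]

\textit{Part (ii), converse.} Suppose \eqref{eq:test} fails at two cutoffs.
Since $G$ is continuous and strictly increasing on $\Theta$, we have
$\theta_1\le\theta_2$. The bound $f(0;\cdot)\le v_0$ rules out $u_1=0$ and
$u_1=1$. Let $\psi$ be the concave function with $\psi(0)=0$ and slopes
$\kappa_\ell$, $\kappa_1$, and $\kappa_2$ on $[0,\gamma^2]$,
$[\gamma^2,\gamma]$, and $[\gamma,\infty)$. Relabel abilities continuously and
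increasingly so that the lowest is $0$, the lowest $u_1$ have mean
$\psi(\gamma)$, and the rest have mean $\psi(1)$. This is possible because
$0<\psi(\gamma)<\psi(1)$.

Post $T(z)=\psi(z)-\psi(\gamma z)-\epsilon_0z$, whose slope is at least
$\kappa_h-\epsilon_0-\gamma\kappa_\ell>0$. Let the lowest $u_1$ choose
$q=z=\gamma$, the next $u_2-u_1$ choose $q=z=1$, and the rest choose $q=1$ and
$z=0$. Assess unused qualities at $0$. Then $a\le\psi$, with equality on path.
By concavity, any choice yields a sender with manual cost $\kappa$ at most
\[
\psi(q)-\psi(z)+\psi(\gamma z)-\kappa e\le\psi(e)-\kappa e.
\]
The assigned choices attain this bound at $e=\gamma^2$, $\gamma$, and $1$,
which maximize it over $[0,1]$ for the three groups. Qualities above $1$ yield
negative payoffs. This is therefore a PBE. Its profit and mean ability are
$1-\gamma$ times the left side and the bracket of \eqref{eq:test},
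respectively. By (i), it earns more than complete pooling.

\textit{Part (iii).} Let $\zeta$ be the right side of \eqref{eq:small}, and let
$V(u)=(v_0-\zeta u)_+$. Since $v_0\le g(\kappa_\ell-k)<\zeta$, we have $V(1)=0$.
I show that \eqref{eq:bell} holds, and that it is strict unless
$u'\in\{0,1\}$.

Suppose first that $V(u)=0$. The claim is clear if $f(u';\theta,u)<0$ or
$u'=1$. Otherwise $u<1$, because $u=1$ implies $\theta=\thH$ and $j(\thH)<0$.
Then $j(\theta)(u-u')\ge\phi\kappa(\theta)(1-u)>0$. Hence $j(\theta)>0$, that
is, $\sigma(\theta)>\phi$. All types with $\sigma\le\phi$ lie above $\theta$, so
their mass is at most $1-u$. As $u-u'<1$, it follows that $j(\theta)>\zeta$.
Thus $f(u';\theta,u)\le v_0-j(\theta)u'\le V(u')$, strictly if $u'>0$.

Suppose next that $V(u)>0$. Then
\[
V(u')-V(u)/\gamma\ge-V(u)/g=\zeta u/g-\phi\kappa_\ell.
\]
Since $j(\theta)_++\phi\kappa(\theta)\le\kappa_\ell-k$ and
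$\kappa_\ell-\kappa(\theta)\le\Lambda u$,
\[
f(u';\theta,u)\le(\kappa_\ell-k+\phi\Lambda)u-\phi\kappa_\ell.
\]
By \eqref{eq:small}, inequality \eqref{eq:bell} holds, strictly unless
$u=u'=0$.

If $\Pi=\phi(\thbar-\thL)$, equality holds throughout \eqref{eq:tele}. For
almost every $r$, this requires $D^-(r)=0$ and $\hat u(r)\in\{0,1\}$. Then
$\Pr(\tilde q>r)\in\{0,1\}$ almost everywhere, so $A$ is constant and all senders
choose the same quality.
\end{proof}

\subsection{Stability and equilibrium selection}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Assumption~\ref{ass} continues to hold for small $\gamma$, because
$0<\epsilon_0<\kappa_h$ makes editing-cost ratios smaller than manual-cost
ratios. Compute cost also remains positive.

\textit{Part (i).} The upper bound is Proposition~\ref{prop:bound}. Take
$(\theta_0,u)$ and $\theta^*$ as in Theorem~\ref{thm:main}(i). Apply
Lemma~\ref{lem:pool} with $p=b(\theta^*)$, $m=\gamma\bar q$, and
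\[
y=\frac{\mu(u)-B(\theta_0)-\kappa(\theta_0)m}
{(1-\gamma)\kappa(\theta^*)+\gamma\kappa(\theta_0)}.
\]
Since $\bar q\le\Delta/\epsilon_0$, profit is
$(1-\gamma)[\kappa(\theta^*)-k][G(\theta^*)-u]\,y=\Pi^*(Q)-O(\gamma)$.

For the variance, let $d=[\Pi^*(Q)-R(Q)]/2$. If $\Pi\le\Pi^*(Q)-d$, any
$K\ge\Delta^2/d$ works. Otherwise, \eqref{eq:bound} and \eqref{eq:Rbound} give
$\Phi(u)-\sigma(\thH)(1-u)\ge d/\Delta$ at the equilibrium's cutoff. The set of
such $u$ is compact and does not depend on $\gamma$. On it, $\eta$ has a
positive minimum $\eta_0$ by continuity and \eqref{eq:eta}. By
\eqref{eq:bound}, any $K\ge\Delta/\eta_0$ works.

\textit{Part (ii).} Let $L=\kappa_\ell/[\kappa_h-\epsilon(\thL)]>1$. Use the
tariff of Lemma~\ref{lem:pool} with $(\theta_0,u)=(\thL,0)$ and
\[
p=b(\theta^*)-\gamma,\qquad m=2\gamma\bar q,\qquad
y=\frac{\thbar-\thL-2\kappa_\ell Lm}{p+\epsilon(\thL)}.
\]
For small $\gamma$, we have $p>c$ and $y>0$, and the lemma supplies an
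equilibrium. Call the types $\theta\le\theta^*$ \emph{customers}. They strictly
prefer AI for the first $y$ units, and all other types exceed $\thbar$. Fix any
equilibrium.

\textit{Step 1: senders with $q<y$ have $A=\theta$.} On $[0,y]$, marginal cost
is $\min\{\kappa(\theta),p+\epsilon(\theta)\}$. It is strictly decreasing in type
because $\gamma>0$. The revelation argument in Lemma~\ref{lem:hard} therefore
applies with $q$ in place of $\tau$.

\textit{Step 2: if $W(y)\ge\thbar-\kappa_\ell Lm$, every customer has $q\ge y$.}
The hypothesis gives $U(\thL)\ge W(y)-C_{\thL}(y)>\thL$. Types below $U(\thL)$
have positive mass and satisfy $A\ge U(\theta)>\theta$. By Step 1 they choose
$q\ge y$, so $e\ge\gamma y$. By \eqref{eq:order}, all higher types also have
$e\ge\gamma y$. A customer with $q<y$ would have $e=\gamma q<\gamma y$.

\textit{Step 3: $W(y)\le\thbar$.} Suppose not. Senders with $q\ge y$ have
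$A\ge W(y)>\thbar$. By Steps 1 and 2, the others have $A=\theta>\thbar$. This
contradicts $\E A=\thbar$.

\textit{Step 4: every sender has $q\le y+Lm$.} By Step 3 and \eqref{eq:D1}, the
type $\min I(y)$ is a customer. It can move to the flat plan, so for $q>y$,
\[
W(q)\le W(y)+\kappa_\ell m+\epsilon(\thL)(q-y).
\]
A sender who chooses $q>y$ without the flat plan has
$W(q)\ge W(y)+\kappa_h(q-y)$, and hence $q\le y+Lm$. A sender with $q>y+Lm$ thus
uses only AI and has $e=\gamma q\le m/2$. At $q'=y+m/2$, the flat plan is
optimal for no type, so every type has own effort above $m/2$. By
\eqref{eq:order} and \eqref{eq:D1}, a sender with $q>y+Lm$ therefore satisfies
\[
\theta\le\min I(q')\le W(q')<W(q)=A.
\]
By Bayes' rule, such senders have mass zero.

\textit{Step 5: profit.} Step 4 and \eqref{eq:slope} give
$\thbar\le W(y+Lm)\le W(y)+\kappa_\ell Lm$. By Step 2, every customer buys at
least $y$ units. Every sender yields the provider at least
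$(p-c)\min\{z,y\}-cLm$. Hence
\[
\Pi\ge(p-c)\,y\,G(\theta^*)-cLm=\Pi^*(0)-O(\gamma).\qedhere
\]
\end{proof}

\section{Proofs of the competition and welfare results}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
The common tariff is concave, so splitting purchases does not reduce a sender's
bill. Lemma~\ref{lem:pool} with $(\theta_0,u)=(\thL,0)$, $p=c$, and $m=0$ gives
the pool, in which all input is sold at cost. The deviation argument is that of
\citet{Vaccari2026}. A sender can obtain any $z$ additional units from a rival
for at most $cz$, so it never pays a deviator more than the cost of the input it
takes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ver}]
Here $R=0$, so Theorem~\ref{thm:main}(ii) applies. Since $\Phi(u)>0$, some type
with $\kappa(\theta)>k$ has $G(\theta)>u$. All types with $\kappa(\theta)\le k$
lie above it and belong to the pool.

Let $(\theta_0,u)$ be optimal at $Q$ and $(\theta_0',u')$ at $Q'>Q$, and suppose
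$u'<u$. Then $\theta_0'\le\theta_0$, so both cutoffs are feasible at both
capacities. The value of a cutoff is affine in capacity, with slope
$-\Phi(u)\rho(\theta_0)$. Adding the two optimality conditions gives
$\Phi(u')\rho(\theta_0')\le\Phi(u)\rho(\theta_0)$. This is impossible because
$\Phi$ is strictly decreasing where it is positive. Hence $u'\ge u$. The outcome
at $Q$ is obtained from the one at $Q'$ by adding revealed senders to the pool,
which is a garbling.

For the last claim, define
\[
J(\theta_0)=\int_{\thL}^{\E[\theta\mid\theta\ge\theta_0]}
\frac{dv}{\rho(\min\{v,\theta_0\})}.
\]
By \eqref{eq:B} and \eqref{eq:value}, $\Pi^*(Q)>0$ exactly when
$t(\theta_0)\le Q<J(\theta_0)$ for some $\theta_0<\theta_k$. Both $t$ and $J$ are
continuous and increasing, $t(\thL)=0$, and $J>t$ below $\thH$. These intervals
therefore have union $[0,J(\theta_k))$, and $J(\theta_k)$ is the stated
threshold.
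\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wel}]
Type $\theta$'s payoffs in the pool and under least-cost manual separation are,
respectively,
\[
\thL+(\thbar-\thL)\left(1-\frac{\kappa(\theta)}{\kappa(\theta^*)}\right)_+
\quad\text{and}\quad
\thL+\int_{\thL}^{\theta}\left(1-\frac{\kappa(\theta)}{\kappa(\fl v)}\right)dv.
\]
The integrand is nonnegative, which settles the case $\theta\le\theta^*$. If
$\theta>\theta^*$, then $\theta>\thbar$, and the integrand is at least
$1-\kappa(\theta)/\kappa(\theta^*)$ for $v\le\thbar$. Thus no type gains. The
provider gains $\Pi^*(0)$ and the receiver loses $\lambda\Var(\theta)/2$.
\end{proof}

\end{document}
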